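\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\begin{document}

\baselineskip 20pt
\title{A short solution of Rubel's problem\footnote{2020 Mathematics Subject
Classification: Primary 30H05, 30H10. Key words: bounded analytic function,
Fatou point, radial limit, lower semicontinuous majorant, Rubel's problem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Danielyan proved that every $G_\delta$ null set on the unit circle
is the boundary zero set of a bounded analytic function having radial limits
everywhere. We give a short proof which does not use Kolesnikov's lemma and
needs only textbook facts. The function is obtained by an explicit formula
from a single lower semicontinuous weight.
\end{abstract}

\section{Introduction.}

Write $\Delta$ for the open unit disc, $T$ for the unit circle, and $m$ for
Lebesgue measure on $T$, normalized by $m(T)=1$. The bounded analytic functions
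on $\Delta$ form the space $H^\infty$. We call $\zeta\in T$ a Fatou point of
$f\in H^\infty$ when $f(r\zeta)$ has a limit as $r\to1^-$, and we then denote
this limit by $f(\zeta)$.

In 1973 L.~Rubel asked whether, given a $G_\delta$ set $F\subset T$ of measure
zero, some $f\in H^\infty$, $f\not\equiv0$, has radial limits everywhere and
vanishes on $F$ (\cite{Haym}, Problem 5.29). A.~A.~Danielyan \cite{Dan}
answered the question in the following stronger form. Our purpose is to give
a simple, self-contained proof of his theorem.

\vspace{0.25 cm}

{\bf Theorem 1 (Danielyan).} {\it For every $G_\delta$ set $F\subset T$ with
$m(F)=0$ there is an $f\in H^\infty$ such that $\Re f>0$ on $\Delta$, all points
of $T$ are Fatou points of $f$, and $\{\zeta\in T: f(\zeta)=0\}=F$.}

\vspace{0.25 cm}

For closed $F$ this goes back to Fatou, whose function is even continuous on
$\overline\Delta$ (see \cite{Hoff}, p.~80). In general, our function tends to
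zero at the points of $F$ under unrestricted approach. This refinement is also
known (it is quoted in \cite{Pas}, Theorem 4). The next two consequences of the
theorem and its proof are from \cite{Dan}.

\vspace{0.25 cm}

{\bf Corollary 1.} {\it The boundary zero sets of the functions
$f\in H^\infty$, $f\not\equiv0$, with radial limits everywhere are exactly the
$G_\delta$ subsets of $T$ of measure zero.}

\vspace{0.25 cm}

{\bf Corollary 2.} {\it For $F$ as in Theorem 1, some $\lambda\in H^\infty$
with radial limits everywhere equals $1$ on $F$ and satisfies $|\lambda|<1$ on
$\overline\Delta\setminus F$.}

\vspace{0.25 cm}

A classical construction of Privalov gives a zero-free bounded analytic function
tending to zero on a given null set (see \cite{Dan2}, Theorem E). The
difficulty in Theorem 1 is to have a nonzero limit at {\it every} other point.
In \cite{Dan} it is overcome by quoting a lemma of S.~V.~Kolesnikov
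(\cite{Kol}, Lemma 2; we rely on its statement in \cite{Dan}). Given an open set
$G\supset F$, that lemma provides an open set $O$ with $F\subset O\subset G$ and
a bounded analytic function with positive real part and radial limits
everywhere. The function continues analytically across $O$, has real part $1$
there, and is as small as we please on the radii ending outside $G$.

We need neither the set $O$ nor the analytic continuation. For a real
integrable function $u$ on $T$ let
$$Su(z)=\int_T\frac{t+z}{t-z}\,u(t)\,dm(t),\qquad z\in\Delta .$$
This is an analytic function whose real part is the Poisson integral of $u$.
Our starting point is the following lemma, proved below in a few lines.

\vspace{0.25 cm}

{\bf Lemma.} {\it Let $F\subset T$ and $m(F)=0$. There is a lower
semicontinuous function $w:T\to[0,+\infty]$ with $\int_T w\,dm\le1$ such that:

1) $w=+\infty$ on $F$;

2) $Sw$ has a finite radial limit at every point where $w$ is finite.}

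\vspace{0.25 cm}

If the nonempty closed sets $K_1\subset K_2\subset\dots$ have union
$T\setminus F$, the function required in Theorem 1 is then
\begin{equation}\label{formula}
f=\bigg(1+\sum_{k=1}^\infty\frac{h_k}{2^k+h_k}\bigg)^{-1},
\qquad h_k=S\big(w\cdot{\rm dist}(\cdot,K_k)\big).
\end{equation}

Several ingredients are borrowed. Taking the Poisson integral of a function
that tends to $+\infty$ on a null set is the idea of Fatou and Privalov. The
recursion defining $w$ is modelled on the iteration of Rubio de Francia
\cite{RdF}. Multiplication by a Lipschitz function is a standard way to
localize a Cauchy integral. The last step, in which we add functions that are
small on more and more radii and take a reciprocal, is that of \cite{Dan}, where
the summation is credited to \cite{Kol}. What appears to be new is the Lemma and
its use in (\ref{formula}) in place of Kolesnikov's lemma.

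Danielyan also showed that Theorem 1 implies the hard half of Kolesnikov's
description of the sets where radial limits fail to exist.

\vspace{0.25 cm}

{\bf Theorem (Kolesnikov).} {\it Every $G_{\delta\sigma}$ set $E\subset T$ of
measure zero is the exact set of points at which some function in $H^\infty$ has
no radial limit.}

\vspace{0.25 cm}

We recall that deduction at the end, so this theorem too receives a complete
proof independent of Kolesnikov's lemma.

\section{Proofs.}

Let $\|\cdot\|$ be the norm of $L^2(m)$. We use three textbook facts.

\vspace{0.25 cm}

(A) {\it There is a constant $C>0$ such that, for each real $u\in L^2(m)$, the
function $Su$ has finite radial limits almost everywhere, and
$u^*(\zeta)=\sup_{0\le r<1}|Su(r\zeta)|$ satisfies $\|u^*\|\le C\|u\|$.}

These are the theorems of Fatou and of Hardy and Littlewood (\cite{Dur},
Theorems 2.2 and 1.9), applied to
$Su=\hat u(0)+2\sum_{n\ge1}\hat u(n)z^n$, whose $H^2$ norm is at most $2\|u\|$.

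(B) {\it If $v:T\to[0,+\infty]$ is measurable and $\|v\|<a$, there is a lower
semicontinuous $u:T\to[0,+\infty]$ with $u\ge v$ everywhere and $\|u\|<a$.}

This is the Vitali--Carath\'eodory theorem. Write $v^2=\sum_j c_j\chi_{A_j}$
with $c_j>0$ and $A_j$ measurable, enlarge each $A_j$ to an open set of
nearly the same measure, and let $u^2$ be the new sum.

(C) {\it If $u\ge0$ is integrable and $u(t)\to+\infty$ as $t\to\zeta$ on $T$,
then $\Re Su(z)\to+\infty$ as $z\to\zeta$ in $\Delta$.}

Indeed, for each $N$ we have $u\ge N\chi_I$ a.e.\ for some open arc
$I\ni\zeta$, and the Poisson integral of $\chi_I$ tends to $1$ at $\zeta$.

\vspace{0.25 cm}

{\it Proof of the Lemma.} Starting with $u_1=0$, we define lower semicontinuous
functions $u_n\ge0$ with $\|u_n\|<2^{-n}$. Given $u_n$, put $v_n=+\infty$ on $F$
and at the points where $Su_n$ has no finite radial limit, and put $v_n=u_n^*$
elsewhere. By (A), $v_n=u_n^*$ a.e.\ and $\|v_n\|<2^{-n}C$. By (B), there is a
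lower semicontinuous $u_{n+1}$ such that
$$u_{n+1}\ge\frac{v_n}{2C}\ \mbox{ everywhere on } T,
\qquad \|u_{n+1}\|<2^{-n-1}.$$

The sum $w=\sum_{n\ge1}u_n$ is lower semicontinuous, equals $+\infty$ on $F$, and
has $\int_T w\,dm\le\sum\|u_n\|\le1$. Termwise integration gives $Sw=\sum Su_n$
in $\Delta$. If $w(\zeta)<+\infty$, then
$$\sum_{n=1}^\infty v_n(\zeta)\le 2Cw(\zeta)<+\infty .$$
By the definition of $v_n$, each $Su_n$ therefore has a finite radial limit at
$\zeta$, and $\sum Su_n$ converges uniformly on the radius ending at $\zeta$.
Hence $Sw$ has a finite radial limit at $\zeta$, as required.

\vspace{0.25 cm}

{\it Proof of Theorem 1.} Take $w$ from the Lemma, and write $T\setminus F$ as
the union of nonempty closed sets $K_1\subset K_2\subset\dots$. Let $d_k(t)$ be
the Euclidean distance from $t$ to $K_k$, and put
$$h_k=S(d_kw),\qquad g_k=\frac{h_k}{2^k+h_k}.$$
From $\Re h_k\ge0$ we get $\Re g_k\ge0$ and $|g_k|\le2^{-k}|h_k|$. Also
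$|h_k(z)|\le4/(1-|z|)$, because $d_k\le2$. So $g=\sum_{k\ge1}g_k$ converges
locally uniformly in $\Delta$, and $\Re g\ge0$. Thus $f=1/(1+g)$ is analytic,
$|f|\le1$, and $\Re f>0$.

For $\zeta\in T$ and $0\le r<1$ we have
\begin{equation}\label{loc}
h_k(r\zeta)-d_k(\zeta)\,Sw(r\zeta)
=\int_T\frac{t+r\zeta}{t-r\zeta}\,\big(d_k(t)-d_k(\zeta)\big)\,w(t)\,dm(t).
\end{equation}
The integrand has modulus at most $4w(t)$, since
$$|d_k(t)-d_k(\zeta)|\le|t-\zeta|\le|t-r\zeta|+(1-r)\le2|t-r\zeta|.$$
So the right side of (\ref{loc}) has modulus at most $4$ and, by dominated
convergence, has a finite limit as $r\to1$. We obtain the following three
statements.

(i) If $\zeta\in K_k$, then $d_k(\zeta)=0$. By (\ref{loc}), $h_k$ has a finite
radial limit at $\zeta$, and $|g_k(r\zeta)|\le4\cdot2^{-k}$ for $0\le r<1$.

(ii) If $w(\zeta)<+\infty$, then $h_k$ has a finite radial limit at $\zeta$, by
(\ref{loc}) and the Lemma.

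(iii) If $\zeta\notin K_k$ and $w(\zeta)=+\infty$, then
$d_k(t)w(t)\to+\infty$ as $t\to\zeta$, by the lower semicontinuity of $w$. By (C),
$\Re h_k(z)\to+\infty$, and so $g_k(z)\to1$, as $z\to\zeta$.

These cases cover $T$, and $|2^k+h_k|\ge2^k$. Hence every $g_k$ has a finite
radial limit at every point of $T$.

If $\zeta\in F$, then (iii) applies for all $k$. Since each $\Re g_k$ is
nonnegative, $\Re g(z)\to+\infty$ and $f(z)\to0$ as $z\to\zeta$.

If $\zeta\notin F$, then (i) applies for all large $k$, so $\sum g_k$ converges
uniformly on the radius ending at $\zeta$. Thus $g$ has a finite radial limit
$g(\zeta)$ with $\Re g(\zeta)\ge0$, and $f(\zeta)=1/(1+g(\zeta))$ exists and is
not zero. This completes the proof.

\vspace{0.25 cm}

The remaining deductions follow \cite{Dan}.

\vspace{0.25 cm}

{\it Proof of Corollary 1.} Theorem 1 gives one inclusion. Conversely, let
$f\not\equiv0$ have radial limits everywhere. Its boundary function is a
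pointwise limit of continuous functions, so its zero set is a $G_\delta$. This
set is null by the uniqueness theorem of F.\ and M.\ Riesz.

\vspace{0.25 cm}

{\it Proof of Corollary 2.} Take $\lambda=1-f=g/(1+g)$. It equals $1$ on $F$. On
$\overline\Delta\setminus F$ the value of $g$ is finite and $\Re g\ge0$, so
$|g|<|1+g|$.

\vspace{0.25 cm}

{\it Proof of Kolesnikov's theorem.} Write $E=\bigcup_{n\ge1}E_n$ with
$G_\delta$ null sets $E_n$, and let $f_n$ be given by Theorem 1 for $E_n$. Using
the principal logarithm, put $\varphi_n=\exp(i\log f_n)$, so that
$e^{-\pi/2}\le|\varphi_n|\le e^{\pi/2}$. Off $E_n$ the function $\varphi_n$ has
radial limits. On a radius ending in $E_n$ its continuous argument $\log|f_n|$
tends to $-\infty$, so its oscillation as $r\to1$ is at least $2e^{-\pi/2}$.

By uniform convergence, $\varphi=\sum_{n\ge1}100^{-n}\varphi_n$ belongs to
$H^\infty$ and has radial limits off $E$. For $\zeta\in E$ let $n$ be the first
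index with $\zeta\in E_n$. The terms before the $n$th have radial limits at
$\zeta$, and the sum of the terms after it has modulus at most
$100^{-n}e^{\pi/2}/99$. The oscillation of $\varphi(r\zeta)$ as $r\to1$ is
therefore at least $2\cdot100^{-n}(e^{-\pi/2}-e^{\pi/2}/99)>0$, and $\varphi$ has
no radial limit at $\zeta$.

\begin{thebibliography}{9}

\bibitem{Dan} A.~A. Danielyan, Rubel's problem on bounded analytic functions,
Ann. Acad. Sci. Fenn. Math., {\bf 41} (2016), 813--816; arXiv:1606.03116.

\bibitem{Dan2} A.~A. Danielyan, Radial limits and boundary uniqueness,
arXiv:1608.01773.

\bibitem{Dur} P.~L. Duren, Theory of $H^p$ Spaces, Academic Press, New York,
1970.

\bibitem{Haym} W.~K. Hayman, Research problems in function theory: new problems,
in: Proceedings of the Symposium on Complex Analysis (Canterbury, 1973), London
Math. Soc. Lecture Note Ser., {\bf 12}, Cambridge University Press, 1974.

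\bibitem{Hoff} K. Hoffman, Banach Spaces of Analytic Functions, Prentice Hall,
Englewood Cliffs, New Jersey, 1962.

\bibitem{Kol} S.~V. Kolesnikov, On sets of nonexistence of radial limits of
bounded analytic functions, Mat. Sb., {\bf 185}:4 (1994), 91--100; English
transl.: Russian Acad. Sci. Sb. Math., {\bf 81}:2 (1995), 477--485.

\bibitem{Pas} S. Pasias, On the boundary behavior of bounded analytic functions
in the unit disc, arXiv:2305.10870.

\bibitem{RdF} J.~L. Rubio de Francia, Factorization theory and $A_p$ weights,
Amer. J. Math., {\bf 106} (1984), 533--547.

\end{thebibliography}

\end{document}
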